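\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\calA{\mathscr{A}}
\def\calD{\mathscr{D}}
\def\calM{\mathscr{M}}
\def\calN{\mathscr{N}}
\def\calU{\mathscr{U}}
\def\bC{\overline{C}}
\def\bP{\overline{P}}
\def\loc{\mathrm{local}}
\def\an{\mathrm{anomaly}}
\def\sign{\operatorname{sign}}
\def\Int{\operatorname{Int}}
\def\ve{\varepsilon}

\begin{document}

\title[Invariance of the Morse homotopy invariant]{A short proof of the invariance of the Fukaya--Watanabe Morse homotopy invariant of homology 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Watanabe's theorem that the count of trivalent flow graphs in a homology 3-sphere, corrected by an anomaly term and a signature, is a diffeomorphism invariant. The count is obtained by localizing a single antisymmetric cohomology class on a 6-manifold. The proof uses no Cerf theory, no compactified spaces of gradient trajectories and no 5-dimensional cobordisms.
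\end{abstract}

\maketitle

\section{\bf Introduction}

Perturbative Chern--Simons theory assigns to a homology 3-sphere $M$ a sequence of invariants with values in spaces of trivalent graphs. Axelrod--Singer \cite{AS} and Kontsevich \cite{Ko} defined them by integrals over configuration spaces, and Kuperberg--Thurston \cite{KT} and Lescop \cite{Les2} developed their topological theory. Fukaya \cite{Fu} proposed to replace the 2-loop integral by a count of graphs whose edges follow gradient lines. Watanabe \cite{Wa1} extended the count to all orders, added a correction term defined on a 4-manifold $W$ bounded by $M$, and proved that the result $\widehat{Z}_{2k,3k}$ depends only on $M$.

Two proofs of this theorem are available. The original one follows the moduli spaces of flow graphs through the four kinds of bifurcation in a path of Morse functions. The second is due to Shimizu \cite{Sh}, who identified $\widehat{Z}_{2k,3k}$ with the invariant of Kontsevich, Kuperberg and Thurston. There the gradient trajectories form a propagator, as in the construction of Kuperberg and Lescop \cite{Les1}; see also \cite{Wa2} for families. Shimizu's argument avoids bifurcations. Both proofs, however, compactify the space of trajectories and study its boundary, both analyze sections of a vector bundle near their zeros, and both treat the correction term by obstruction theory on a 5-manifold.

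The aim of this article is to prove the theorem without these steps. We glue the space of pairs of points of the punctured manifold to a sphere bundle over $W$. The result is a 6-manifold $Y$ with an involution, and its antisymmetric second cohomology is one-dimensional. A generator defines an integral in which no Morse function appears, and every choice of Morse functions localizes this integral to the count. Two observations make the localization short.

First, the gradient trajectories define a cohomology class with support in a closed set. To see this, it is enough to evaluate a coboundary on one small 3-disc for each pair of critical points of equal index, and the condition obtained is exactly $\partial g+g\partial=\mathrm{id}$ (Proposition~\ref{prop:cycle}). Second, on the directions not parallel to a given section of an oriented $\R^3$-bundle, the antipodal map is homotopic to the identity (Lemma~\ref{lem:odd}). Hence the antisymmetrized class extends uniquely across the diagonal and over $W$. Its boundary never has to be computed, and the zeros of the sections may be arbitrary.

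Several ideas come from earlier work. The closest is \cite{Sh}, from which we take the plan of comparing the count with an integral of antisymmetric propagators. The cohomological point of view, the use of a bundle over a bounding 4-manifold, and the Pontrjagin number correction go back to \cite{KT}; see also \cite{Les2}. The cancellation of faces in Lemma~\ref{lem:faces} is Kontsevich's \cite{Ko}, and the dimension count in Lemma~\ref{lem:infty} is the usual one for faces at infinity. Proposition~\ref{prop:cycle} is a cohomological form of the identity of currents of Harvey and Lawson \cite{HL} that underlies the Morse propagator. All of these are proved here in the form we need. Apart from textbook topology, the only result we quote is the existence of the Axelrod--Singer compactification.

\subsection{Organization}
In \S\ref{s:def} we recall the invariant and state the theorem. In \S\ref{s:traj} we construct the class of gradient trajectories, and in \S\ref{s:odd} we extend it to $Y$. The integral is defined in \S\ref{s:int} and identified with the count in \S\ref{s:count}. In \S\ref{s:cob} we determine its dependence on $W$, and \S\ref{s:main} completes the proof. The Appendix checks that our general position condition is generic.

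\subsection{Conventions}
Cohomology has real coefficients. For a closed subset $L\subset X$ we put $H^*_L(X)=H^*(X,X-L)$, and for $X'\subset X$ we abbreviate $H^*_{L\cap X'}(X')$ to $H^*_L(X')$. The Thom class of a closed cooriented submanifold $L$ is denoted by $[L]$. Boundaries are oriented by the outward normal first. For a vector bundle $E$, we denote by $S(E)$ its bundle of rays. If an involution $\iota$ acts, a form or a class is \emph{odd} when $\iota^*$ changes its sign, and $H^*(\cdot)^-$ is the odd part. Taking odd parts preserves exact sequences. Morse functions and metrics are of class $C^r$ for a fixed large $r$.

\section{\bf Definition of the invariant}\label{s:def}

We recall the definition in \cite[\S2]{Wa1}, omitting the hypotheses that we shall not need.

\subsection{Graphs}
Fix $k\geq1$ and put $V=\{1,\ldots,2k\}$. A \emph{graph} is a connected trivalent graph without self-loops, with vertex set $V$, whose edges are oriented and labeled by $1,\ldots,3k$. The edge $\ell$ runs from $\sigma(\ell)$ to $\tau(\ell)$. The space $\calA_{2k,3k}$ is spanned over $\Q$ by the classes $[\Gamma]$ of graphs, subject to the following relations. Reversing an edge or exchanging two vertex labels changes the sign. Permuting edge labels has no effect. Finally, if exactly one edge joins $v$ and $w$, then the six graphs obtained by distributing the other four edge ends at $v$ and $w$, two to each, have sum zero. This is the IHX relation, with each term occurring twice.

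\subsection{Morse functions}\label{ss:morse}
Let $M$ be an oriented rational homology 3-sphere, let $\infty\in M$, and put $M_0=M-\{\infty\}$. Using an oriented chart to $S^3=\R^3\cup\{\infty\}$, identify a punctured neighborhood $U$ of $\infty$ with $\{x\in\R^3;|x|>R\}$. Then $B=M_0-U$ is a compact rational homology ball.

A \emph{Morse pair} consists of a Morse function $f$ and a metric on $M_0$ that satisfy the Morse--Smale condition and are \emph{standard} on $U$: there $f$ is linear and nonzero, and the metric is Euclidean. Let $\Phi^t$ be the flow of $\xi=-\mathrm{grad}\,f$, and let $a\in S^2$ be the direction of $\xi$ on $U$. A critical point $p$ has an index $i(p)$, a descending manifold $\calD_p$ and an ascending manifold $\calA_p$. Orient them so that $T_p\calD_p\oplus T_p\calA_p$ is oriented as $M$. The order of the summands is irrelevant in dimension 3. Each of the two is cooriented by the orientation of the other; we write $o^*$ for coorientations.

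For $i(p)=i(q)+1$, let $\partial_{pq}$ be the number of flow lines from $p$ to $q$, each counted with the sign of
\begin{equation}\label{eq:incidence}
(-df)\wedge o^*(\calD_p)\wedge o^*(\calA_q).
\end{equation}
The Morse complex, with $\partial p=\sum_q\partial_{pq}\,q$, computes the homology of $M_0$ relative to a low sublevel set, so it is acyclic over $\Q$. Choose a \emph{combinatorial propagator}, that is, a map $gq=\sum_pg_{qp}\,p$ of degree 1 with $\partial g+g\partial=\mathrm{id}$.

\subsection{Principal term}
Consider the following submanifolds of $M_0^2$:
\[ \calM_2=\{(x,\Phi^tx)\,;\,\xi(x)\neq0,\ t>0\},\qquad \calN_{pq}=\calA_q\times\calD_p. \]
The normal space of $\calM_2$ at $(x,y)$ is $T_yM/\R\xi$, which we orient by $\xi\,\lrcorner\,o(M)$. We coorient $\calN_{pq}$ by $o^*(\calA_q)\wedge o^*(\calD_p)$. Form the formal sum
\begin{equation}\label{eq:P}
P=\calM_2-\sum_{i(p)=i(q)+1}g_{qp}\,\calN_{pq}.
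\end{equation}
We call its terms \emph{sheets} and their coefficients \emph{weights}. Every sheet has codimension 2.

Now choose $3k$ Morse pairs $\vec f=(f_1,\ldots,f_{3k})$ and combinatorial propagators for them. A subscript $\ell$ refers to the $\ell$-th choice. Let $C_n\subset M_0^n$ be the space of $n$ distinct points, with the product orientation. A graph $\Gamma$ defines maps $\pi_\ell:C_{2k}\to C_2$ by $\pi_\ell(x)=(x_{\sigma(\ell)},x_{\tau(\ell)})$. The principal term is
\[ Z_{2k,3k}(\vec f)=\sum_\Gamma\#\Bigl(\bigcap_\ell\pi_\ell^{-1}P_\ell\Bigr)\,[\Gamma]. \]
Here $\#$ is the signed intersection number in $C_{2k}$, expanded multilinearly in the sheets.

\subsection{Anomaly term}
Let $T^vM$ be the extension of $TM_0$ over $\infty$ given by the coordinate frame of $U$. Let $W$ be a compact connected oriented cobordism from the ball $\{|x|\leq R\}$ to $B$, which is a product $[0,1]\times S^2$ along its side. Extend the vector field $\partial/\partial t$ from $\partial W$ to a nowhere zero field on $W$. This is possible when $\chi(W)=1$, which can be arranged by connected sums. Let $E$ be the quotient of $TW$ by this field. It equals $TB$ over $B$, and it is trivialized by the coordinates over the remaining 3-ball of $\partial W$.

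We round the corners and identify this 3-ball with the closure of $U$ in $M$. Then $\partial W=M$ and $E|_M=T^vM$. Moreover, with $\ve$ the trivial line bundle, there is an isomorphism
\begin{equation}\label{eq:stable}
\ve\oplus E\cong TW.
\end{equation}
Up to homotopy, its restriction $\ve\oplus T^vM\cong\ve\oplus TM$ is the same for all $W$ and does not change when $R$ is increased. We call $(W,E)$ a \emph{filling} of $M$.

Choose continuous sections $\vec\gamma=(\gamma_1,\ldots,\gamma_{3k})$ of $E$, of class $C^{r-1}$ in $\Int W$, with $\gamma_\ell=\xi_\ell$ on $M_0$. Before rounding, this means that $\gamma_\ell$ is constant on $\partial W-B$. Off its zeros, $\gamma_\ell$ defines a section $\bar\gamma_\ell$ of $S(E)$, whose image is cooriented by the orientation of the fibers.

For an oriented 3-dimensional vector space $T$ and $A\subset V$, let $C^\loc_A(T)$ be the space of injections $y:A\to T$ modulo translations and positive dilations. The coordinates $y_v-y_1$ make $C^\loc_V(T)$ an open subset of the unit sphere of $T^{2k-1}$, and this orients it. The associated bundle $C_V^\loc(E)$ is oriented base first. A graph defines $\pi_\ell:C_V^\loc(E)\to S(E)$, the direction of $y_{\tau(\ell)}-y_{\sigma(\ell)}$. The anomaly term is
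\[ Z^\an_{2k,3k}(\vec\gamma)=\sum_\Gamma\#\Bigl(\bigcap_\ell\pi_\ell^{-1}\bar\gamma_\ell\Bigr)\,[\Gamma]. \]

\subsection{Main result}
As in \cite{Wa1}, the data $(\vec f,\vec\gamma)$ are assumed to be \emph{generic}: the intersections above are transversal, and the degenerate ones, which have negative expected dimension, are empty. The exact condition is Definition~\ref{def:generic}. It holds on a residual set (Proposition~\ref{prop:generic}) and makes the counts finite.

\begin{Thm}\label{thm:main}
For each $k\geq1$ there is a constant $\mu_k\in\calA_{2k,3k}$ such that, for generic data,
\[ \widehat Z_{2k,3k}=Z_{2k,3k}(\vec f)-Z^\an_{2k,3k}(\vec\gamma)+\mu_k\sign W \]
depends only on the oriented diffeomorphism type of $M$.
\end{Thm}

\begin{Rem}
This contains the main theorem of \cite{Wa1}. There $M$ is an integral homology sphere, the metrics are Euclidean near critical points, $W$ is spin, $E$ is framed, and the zeros of $\gamma_\ell$ have prescribed normal forms. Choosing the sheet $\calN_{pq}$ for an edge is what is called a separated edge there, and the product of the weights is the coefficient in the trace $\mathrm{Tr}_{\vec g}$. A graph whose closure has a self-loop has trace zero. Passing to the inward normal convention reverses both $W$ and the unit sphere of $T^{2k-1}$, and so does not affect the anomaly term. The constant $\mu_k$ is characterized by Proposition~\ref{prop:cob} below, as it is in \cite{Wa1}.
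\end{Rem}

\section{\bf The cohomology class of gradient trajectories}\label{s:traj}

In this section one Morse pair and one combinatorial propagator are fixed.

\subsection{Limits of trajectories}
We need only the following standard fact about broken trajectories.

\begin{Lem}\label{lem:limit}
Suppose that $x_n\to x$ and $y_n=\Phi^{t_n}x_n\to y$ in $M_0$, with $t_n\to\infty$. Then $x\in\calA_q$ and $y\in\calD_p$, where $q=p$ or $i(q)>i(p)$.
\end{Lem}

\begin{proof}
Flow lines are straight in $U$, so the segments from $x_n$ to $y_n$ stay in a compact set. So do the forward orbit of $x$ and the backward orbit of $y$. Hence $x\in\calA_q$ and $y\in\calD_p$ for some $q$ and $p$. Suppose $q\neq p$. The segments come arbitrarily close to $q$ and later to $p$. Let $x_n'$ be the first point in between at which they leave a fixed small ball about $q$. The time just spent in the ball and the time remaining both tend to infinity. Thus a limit point $x'$ of $x'_n$ lies in $\calD_q-\{q\}$, and also in some $\calA_{q'}$. The Morse--Smale condition gives $i(q')<i(q)$. Apply induction on $i(q)$ to the sequence $(x_n',y_n)$.
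\end{proof}

Taking $x=q$, we see that the closure of $\calD_q$ adds only descending manifolds of smaller index. The symmetric statement holds for ascending manifolds. Let $N^j$ be the union of the $\calN_{pq}$ whose codimension $3+i(q)-i(p)$ is at least $j$. It follows that $N^j$ is closed in $M_0^2$, and that the $\calN_{pq}$ of codimension $j$ are disjoint closed submanifolds of $M_0^2-N^{j+1}$. By the lemma again, $\calM_2$ is a closed submanifold of $C_2-N^3$. Put $|P|=(\calM_2\cup N^2)\cap C_2$. Then (\ref{eq:P}) defines a class
\[ u_0=[\calM_2]-\sum g_{qp}[\calN_{pq}]\in H^2_{|P|}(C_2-N^3). \]

\subsection{Extension over the broken trajectories}

\begin{Prop}\label{prop:cycle}
The class $u_0$ extends to $H^2_{|P|}(C_2)$. It takes the value $1$ on a small sphere $\{x\}\times S^2$ linking the diagonal $\Delta$.
\end{Prop}

\begin{proof}
Take $x\in U$ on a flow line that misses $B$. A small sphere about $x$ in the second factor misses $N^2$ and meets $\calM_2$ once, positively. This gives the second assertion.

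The obstruction to extending $u_0$ over $M_0^2$ is the coboundary $\delta u_0\in H^3_{\Delta\cup N^3}(M_0^2)$. Coorient $\Delta$ by the second factor. We shall show that $\delta u_0=[\Delta]$. Since $[\Delta]$ vanishes on $C_2$, this proves the proposition.

The set $\Delta-N^3$ is $\Delta$ minus the critical points, and is connected. By the value just computed, $\delta u_0-[\Delta]$ therefore vanishes on $M_0^2-N^3$. So it comes from a class in $H^3_{N^3}(M_0^2)$. The Thom isomorphisms for $N^j-N^{j+1}$ show that $H^3_{N^4}(M_0^2)=0$, and that such a class is determined by its values on one normal disc to each $\calN_{pq}$ with $i(p)=i(q)$.

Let $i(p)=i(q)=j$. As normal disc we take $T=T^-\times T^+$, where $T^-\subset\calD_q$ and $T^+\subset\calA_p$ are small discs about $q$ and $p$ bounded by level sets. The Morse--Smale condition has two consequences. First, no nonconstant flow line goes from $q$ to $p$. Hence $T$ misses $\calM_2$, and it meets $\Delta$ only if $p=q$, at its center. There $y-x$ is minus the identity on $T^-$ and the identity on $T^+$, so
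\[ \langle[\Delta],T\rangle=(-1)^j\delta_{qp}. \]
Second, if $(x,y)\in T\cap\calN_{sr}$, then $i(r)\leq j\leq i(s)$. Equality on the left forces $x=r=q$, and equality on the right forces $y=s=p$. Hence $T$ meets $N^3$ only at its center, and
\[ \partial T=\partial T^-\times T^++(-1)^j\,T^-\times\partial T^+ \]
meets just two kinds of sheets.

If $i(r)=j-1$, the sheet $\calN_{pr}$ meets $\partial T^-\times\{p\}$ once for each flow line from $q$ to $r$. The outward normal of $T^-$ is $\xi$, so the sign is that of $(-df)\wedge o^*(\calA_r)\wedge o^*(\calD_q)$. By (\ref{eq:incidence}) the total is $(-1)^{(j-1)(3-j)}\partial_{qr}=(-1)^{j-1}\partial_{qr}$.

If $i(s)=j+1$, the sheet $\calN_{sq}$ meets $\{q\}\times\partial T^+$ once for each flow line from $s$ to $p$. The outward normal of $T^+$ is $-\xi$, so the sign is that of $(-1)^jdf\wedge o^*(\calD_s)\wedge o^*(\calA_p)$. The total is $(-1)^{j+1}\partial_{sp}$.

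Inserting the weights, we obtain
\[ \langle\delta u_0,T\rangle=\langle u_0,\partial T\rangle
=(-1)^j\Bigl(\sum_r\partial_{qr}g_{rp}+\sum_sg_{qs}\partial_{sp}\Bigr)
=(-1)^j\delta_{qp}=\langle[\Delta],T\rangle. \qedhere \]
\end{proof}

\section{\bf Odd cohomology and propagators}\label{s:odd}

\subsection{Sphere bundles}

\begin{Lem}\label{lem:odd}
Let $E$ be an oriented rank $3$ bundle over a manifold $X$, with the antipodal involution on $S(E)$. Let $\gamma$ be any continuous section and $\Lambda\subset X$ any closed set. Put
\[ L(\gamma,\Lambda)=\{e\in S(E_x)\,;\,\gamma(x)\in\R e\ \mbox{ or }\ x\in\Lambda\}. \]
Then $H^j_{L(\gamma,\Lambda)}(S(E))^-\cong H^j(S(E))^-\cong H^{j-2}(X)$, by forgetting supports and integrating along the fibers.
\end{Lem}

\begin{proof}
Choose a metric on $E$. Off $L(\gamma,\Lambda)$, the direction of
\begin{equation}\label{eq:homotopy}
(\cos t)\,e+(\sin t)\,\frac{\gamma}{|\gamma|}\times e\qquad(0\leq t\leq\pi)
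\end{equation}
is a homotopy from the identity to the antipodal map. It never decreases the angle with the line $\R\gamma$, so it stays off $L(\gamma,\Lambda)$. Hence this complement has no odd cohomology, which gives the first isomorphism. The second follows from the Gysin sequence, because $-1$ fixes the classes coming from $X$ and reverses the Thom class.
\end{proof}

\subsection{The manifold $Y$}
Fix a filling $(W,E)$ and put $W_0=W-\{\infty\}$. Let $\bC_2$ be the real blow-up of $M_0^2$ along $\Delta$. Its boundary is identified with $S(TM_0)$ by the limit direction of $y-x$. Define
\[ Y=\bC_2\cup_{S(TM_0)}S(E|_{W_0}). \]
The exchange of the two points and the antipodal map define a free involution $\iota$ of $Y$. Gluing with equivariant collars, we make $Y$ a smooth manifold without boundary on which $\iota$ is smooth. The \emph{mass} of a class or a closed form of degree 2 is its value on a fiber of $S(E)$.

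\begin{Lem}\label{lem:extend}
Let $L\subset Y$ be a closed invariant set whose part in $S(E|_{W_0})$ has the form $L(\gamma,\Lambda)$. Then restriction is an isomorphism $H^2_L(Y)^-\to H^2_L(C_2)^-$. In particular, the mass is an isomorphism $H^2(Y)^-\to\R$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:odd}, the map $H^j_L(S(E|_{W_0}))^-\to H^j_L(S(TM_0))^-$ is the restriction $H^{j-2}(W_0)\to H^{j-2}(M_0)$, which is bijective for $j\leq2$. The Mayer--Vietoris sequence gives $H^2_L(Y)^-\cong H^2_L(\bC_2)^-$, and removing the boundary of $\bC_2$ does not change this group. For the last assertion take $L=Y$, that is, $\gamma=0$. Since $M_0$ is acyclic, $H^2(C_2)\cong H^3_\Delta(M_0^2)=\R$. This group is odd and is detected by the mass.
\end{proof}

\subsection{Propagators}
Choose a continuous map $c:M_0\to\R^3$ that collapses $B$ to $0$, maps $U$ homeomorphically onto $\R^3-\{0\}$, and is the identity for $|x|\geq2R$. Define a proper continuous function $\rho\geq0$ on $Y$ as follows. On $\bC_2$ put $2\rho^2=|c(x)|^2+|c(y)|^2$. On $S(E|_{W_0})$, pull back a proper extension of $|c|$ to $W_0$. Also extend the coordinate frame to a trivialization of $E$ near $\infty\in W$. Where $\rho$ is large, we then have a continuous equivariant map $G$ to $S^2$. On $C_2$ it is the direction of $c(y)-c(x)$, and on $S(E)$ it is given by the trivialization.

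Discs in $S^2$ will be round and smaller than a hemisphere. For a closed disc $D'$ and large $s$, put
\[ O(s,D')=\{\rho>s,\ G\notin D'\cup-D'\}\subset Y. \]
Let $D$ be an open disc. A closed set has \emph{type $D$} if it misses $O(s,D')$ for some $s$ and some $D'\subset D$. A form has type $D$ if its support does. A \emph{propagator} is a closed odd 2-form on $Y$ of mass 2.

\begin{Lem}\label{lem:prop}
Propagators of type $D$ exist. The difference of any two is the differential of an odd $1$-form of type $D$.
\end{Lem}

\begin{proof}
We first show that $O=O(s,D')$ has no odd cohomology. The homotopy (\ref{eq:homotopy}) shows this for the annulus $S^2-(D'\cup-D')$, and hence for its product with any space on which $\iota$ acts trivially. The parts of $O$ in $S(E|_{W_0})$ and in $S(TM_0)$ are such products. By Mayer--Vietoris it remains to consider $O\cap C_2$. The map $c\times c$ sends this set properly onto
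\[ \{(x,y)\in\R^3\times\R^3\,;\,x\neq y,\ |x|^2+|y|^2>2s^2,\ \tfrac{y-x}{|y-x|}\notin D'\cup-D'\}. \]
Its fibers are points or copies of $B$, so they are acyclic. By the Vietoris--Begle theorem \cite[\S6.9]{Sp}, it induces an isomorphism in cohomology. The image is again such a product, with coordinates $x+y$, $|y-x|$ and the direction of $y-x$. Thus $H^*(O)^-=0$.

Let $\chi$ be an invariant smooth function supported in $O$ and equal to $1$ on $O(s+1,D'')$, where $D''\subset D$ is slightly larger than $D'$. By Lemma~\ref{lem:extend} there is a propagator $\omega$. On $O$ we have $\omega=d\eta$ with $\eta$ odd, and then $\omega-d(\chi\eta)$ has type $D$. If $\omega$ and $\omega'$ have type $D$, choose $O$ so that both vanish on it. By Lemma~\ref{lem:extend}, $\omega-\omega'=d\eta$ on $Y$ with $\eta$ odd. On $O$ the form $\eta$ is closed, so $\eta=dh$ with $h$ odd. Then $\eta-d(\chi h)$ is the required form.
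\end{proof}

\subsection{The Morse class on $Y$}\label{ss:class}
Consider a Morse pair, a combinatorial propagator, and a section $\gamma$ of $E$ extending $\xi$. Let $\Lambda=\{x\,;\,(x,x)\in N^2\}$. This compact subset of $B$ consists of the critical points and the flow lines between critical points of adjacent indices. Put
\[ \bP=|P|\ \cup\ \{e\in S(E_w)\,;\,w\in W_0,\ \gamma(w)\in\R_{\geq0}\,e\ \mbox{ or }\ w\in\Lambda\},\qquad L=\bP\cup\iota\bP. \]
These sets are closed in $Y$. Indeed, a limit of points of $|P|$ in $S(T_xM_0)$ either has $x\in\Lambda$ or is the direction of $\xi(x)$.

From now on we also regard the image of $\bar\gamma$ over $\Int W$ as a sheet, with weight 1. A point of $\bP$ is \emph{regular} if it lies in $C_2-N^3$ or on this sheet. Near a regular point, $\bP$ is a finite union of sheets.

\begin{Prop}\label{prop:class}
The set $L$ has type $D$ for every open disc $D$ containing $a$. There is a class $u\in H^2_L(Y)^-$ of mass $2$ which equals $u_0-\iota^*u_0$ on $C_2-(N^3\cup\iota N^3)$, and equals $[\bar\gamma]-\iota^*[\bar\gamma]$ over $\Int W-\gamma^{-1}(0)$.
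\end{Prop}

\begin{proof}
We check that $G\to a$ as $\rho\to\infty$ in $\bP$. On $S(E)$ this is the continuity of $\gamma$ at $\infty$. A flow line that leaves $B$ never returns. So for $(x,y)\in|P|$ there are two possibilities. Either $x$ and $y$ are joined in $U$ by a segment of direction $a$, or $c(x)$ and $c(y)$ lie within a bounded distance of the rays $\R_{\leq0}\,a$ and $\R_{\geq0}\,a$ respectively. The claim follows in both cases.

Antisymmetrize the class of Proposition~\ref{prop:cycle} and extend it to $Y$ by Lemma~\ref{lem:extend}. The result $u$ has mass 2. Over $\Int W-\gamma^{-1}(0)$, the set $L$ consists of two disjoint sections, so $u$ is locally a combination of their Thom classes. With both cooriented by the fibers, the two coefficients are equal because $u$ is odd, and their sum is 2. Since $\iota$ reverses the fibers, this is the assertion.
\end{proof}

\section{\bf Configuration space integrals}\label{s:int}

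\subsection{Cancellation of faces}
We use the compactification of Axelrod and Singer along the diagonals (\cite[\S5]{AS}, \cite{Si}). It gives a manifold with corners $\bC_{2k}$, proper over $M_0^{2k}$, with interior $C_{2k}$. It also gives a compact manifold with corners $\bC_V^\loc(T)$ with interior $C^\loc_V(T)$, naturally in $T$. The maps $\pi_\ell$ extend smoothly, and each stratum of $\bC_{2k}$ is mapped into $C_2$ or into $S(TM_0)$.

The codimension one faces correspond to the collapse of a subset $A\subset V$ with $|A|\geq2$, where $A\neq V$ in the case of $\bC_V^\loc$. Such a face is a bundle with fiber $C^\loc_A$ over the space of configurations of $V/A$. On it, $\pi_\ell$ is the direction of the edge in the fiber if both ends of $\ell$ are in $A$. Otherwise $\pi_\ell$ factors through the base. Put
\[ Q=\bC_{2k}\ \sqcup\ -\bC_V^\loc(E|_{W_0}). \]
Then $\dim Q=6k$, and each graph defines maps $\pi_\ell:Q\to Y$. The face $A=V$ of $\bC_{2k}$ is $C_V^\loc(TM_0)$. It is oriented base first, because its outward normal is minus the radial vector and $\dim M$ is odd. It therefore cancels the face of $-\bC_V^\loc(E|_{W_0})$ lying over $M_0$.

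For odd forms $\alpha_1,\ldots,\alpha_{3k}$, put
\[ \Omega(\alpha_1,\ldots,\alpha_{3k})={\sum_\Gamma}'\ [\Gamma]\ \pi_1^*\alpha_1\wedge\cdots\wedge\pi_{3k}^*\alpha_{3k}. \]
Reversing an edge does not change a term. The prime means that we sum over graphs up to reversal of edges. The same formula defines a form on $\bC_V^\loc(E)$, for any oriented rank 3 bundle $E$ and odd forms on $S(E)$.

\begin{Lem}\label{lem:faces}
On a face with $A\neq V$, the integral of $\Omega(\alpha_1,\ldots,\alpha_{3k})$ along the fibers $C_A^\loc$ is zero.
\end{Lem}

\begin{proof}
Let $\Gamma_A$ be the subgraph of $\Gamma$ spanned by $A$. Since $\Gamma$ is connected, $\Gamma_A$ has a vertex of valence at most 2. We divide the graphs into three classes.

(1) $\Gamma_A$ has a bivalent vertex. Let $v$ be the smallest one, and orient its two edges as $w\to v\to w'$. Let $\Gamma'$ be obtained by exchanging their labels, so that $[\Gamma']=[\Gamma]$. The substitution $y_v\mapsto y_w+y_{w'}-y_v$ is an involution of the fiber, defined off a set of measure zero. It reverses the orientation and carries the integrand of $\Gamma'$ to that of $\Gamma$. So the two terms cancel. If $w=w'$, they are the same term, and it vanishes.

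(2) $\Gamma_A$ consists of two vertices and one edge. The six graphs of the corresponding IHX relation have the same maps $\pi_\ell$ on the face, so their terms cancel.

(3) In the remaining case, $\Gamma_A$ has an isolated vertex $v$, or it has a univalent vertex $v$ and $|A|\geq3$. Move $y_v$, along its edge if it has one. This gives a nonzero vector tangent to the fiber and killed by every $d\pi_\ell$. So the term vanishes.
\end{proof}

\subsection{Directions at infinity}
Take a graph $\Gamma$, a nonempty set $A\subset V$, and a map $y:V\to\R^3$ which is injective and nonzero on $A$ and zero off $A$. Consider the tuples $\vec a\in(S^2)^{3k}$ such that $a_\ell$ is the direction of $y_{\tau(\ell)}-y_{\sigma(\ell)}$ for every edge $\ell$ meeting $A$. Let $\calU$ be the complement of the closure of all these tuples, as $\Gamma$, $A$ and $y$ vary. Since edges can be reversed, $\calU$ is invariant under changing the sign of any $a_\ell$.

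\begin{Lem}\label{lem:infty}
The set $\calU$ is open, dense and connected. If $D_1\times\cdots\times D_{3k}\subset\calU$ and $L_\ell\subset Y$ is a closed set of type $D_\ell$, then $\bigcap_\ell\pi_\ell^{-1}L_\ell\subset Q$ is compact for every graph.
\end{Lem}

\begin{proof}
Suppose that $m$ edges have exactly one end in $A$. The directions of the edges meeting $A$ lie in a product of spheres of dimension $3|A|+m$. If $A\neq V$, then $m\geq1$, and $y$ has $3|A|-1$ parameters modulo dilation. If $A=V$, it has $3|A|-4$ parameters modulo translation and dilation. So the tuples considered form a semialgebraic set of codimension at least 2. The same holds for its closure \cite[\S2.8]{BCR}, and the first assertion follows.

Suppose that a sequence in $\bigcap\pi_\ell^{-1}L_\ell$ leaves every compact set, and assume first that it lies in $\bC_{2k}$. After passing to a subsequence, the vertices in a nonempty set $A$ tend to infinity and the others stay bounded. We may also assume that $G\circ\pi_\ell$ converges to a point of $\pm D_\ell$ for each edge meeting $A$. These limits do not change if we move the sequence slightly into $C_{2k}$, nor if we then replace the bounded vertices by $0\in\R^3$. Hence some point of $\prod(\pm D_\ell)$ lies outside $\calU$, a contradiction. For a sequence in $\bC_V^\loc(E|_{W_0})$, argue in the same way with $A=V$.
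\end{proof}

\subsection{The integral}

\begin{Prop}\label{prop:I}
Let $\prod D_\ell\subset\calU$, and let $\omega_\ell$ be a propagator of type $D_\ell$. Then
\[ I(W,E)=\int_Q\Omega(\omega_1,\ldots,\omega_{3k})\in\calA_{2k,3k}\otimes\R \]
is independent of the discs and of the propagators.
\end{Prop}

\begin{proof}
The integrand has compact support by Lemma~\ref{lem:infty}. Fix the discs and change one propagator. By Lemma~\ref{lem:prop}, it changes by $d\eta$, where $\eta$ is odd and of the same type. The integrand changes by $d\,\Omega(\omega_1,\ldots,\eta,\ldots,\omega_{3k})$, and this primitive also has compact support. Its integral over $\partial Q$ is zero, by Lemma~\ref{lem:faces} and the cancellation of the two faces $C_V^\loc(TM_0)$. So the integral depends only on the discs.

A propagator for a smaller disc is also one for a larger disc, so shrinking the discs has no effect. The integral thus defines a locally constant function on $\calU$, which is connected.
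\end{proof}

\section{\bf Independence of Morse functions and combinatorial propagators}\label{s:count}

\begin{Def}\label{def:generic}
The data $(\vec f,\vec\gamma)$ are \emph{generic} if $\vec a\in\calU$ and the following holds for every graph and every $z\in\bigcap_\ell\pi_\ell^{-1}\bP_\ell$. The point $z$ lies in the interior of $Q$, each $\pi_\ell(z)$ is a regular point of $\bP_\ell$, and for any choice of sheets through the points $\pi_\ell(z)$, their preimages meet transversally at $z$.
\end{Def}

\begin{Prop}\label{prop:count}
For generic data, $Z_{2k,3k}(\vec f)-Z^\an_{2k,3k}(\vec\gamma)=I(W,E)$.
\end{Prop}

\begin{proof}
Choose discs $D_\ell\ni a_\ell$ with $\prod D_\ell\subset\calU$, and let $L_\ell$ and $u_\ell$ be as in Proposition~\ref{prop:class}. For a graph $\Gamma$, put $K_\Gamma=\bigcap\pi_\ell^{-1}L_\ell$. This set is compact by Lemma~\ref{lem:infty}. It is discrete by genericity, applied to $\Gamma$ with all orientations of its edges. So it is finite. Surround its points $z$ by small disjoint open balls $B_z$ in the interior of $Q$.

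Choose a decreasing sequence of closed invariant neighborhoods of $L_\ell$, of type $D_\ell$, with intersection $L_\ell$. The corresponding intersections of preimages in $Q$ are compact and decrease to $K_\Gamma$. Hence there are such neighborhoods $L'_\ell$ with $\bigcap\pi_\ell^{-1}L'_\ell\subset\bigcup B_z$ for every $\Gamma$.

Represent $u_\ell$ by a closed odd form $\omega$ on $Y$ together with an odd primitive $\eta$ of $\omega$ on $Y-L_\ell$. Let $\chi$ be an invariant smooth function that vanishes near $L_\ell$ and equals $1$ off $L'_\ell$. Then $\omega_\ell=\omega-d(\chi\eta)$ is a propagator of type $D_\ell$. It is supported in $L'_\ell$ and represents the image of $u_\ell$ in $H^2_{L'_\ell}(Y)$. Consequently $\bigwedge\pi_\ell^*\omega_\ell$ is supported in the balls, and its integral over $B_z$ is the cup product
\[ \pi_1^*u_1\smile\cdots\smile\pi_{3k}^*u_{3k}\in H^{6k}_{\{z\}}(B_z)=\R. \]

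By genericity and Proposition~\ref{prop:class}, near $\pi_\ell(z)$ the class $u_\ell$ is the weighted sum of the Thom classes of the sheets, minus the pullback of this sum by $\iota$. Expand the cup product. Each term is a product of weights times the sign of a transversal intersection. Choosing a pulled back sheet amounts to reversing the edge $\ell$, and its minus sign is the sign by which $[\Gamma]$ changes. So the sum over graphs up to reversal of edges becomes a sum over all graphs. The points of $C_{2k}$ contribute $Z_{2k,3k}(\vec f)$, and those of $-C_V^\loc(E)$ contribute $-Z^\an_{2k,3k}(\vec\gamma)$.
\end{proof}

\section{\bf Independence of 4-cobordism}\label{s:cob}

\begin{Prop}\label{prop:cob}
There is $\mu_k\in\calA_{2k,3k}$, depending only on $k$, with the following property. If $(\vec f,\vec\gamma)$ and $(\vec f,\vec\gamma')$ are generic data for fillings $(W,E)$ and $(W',E')$ of $M$, then
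\[ Z^\an_{2k,3k}(\vec\gamma)-Z^\an_{2k,3k}(\vec\gamma')=\mu_k(\sign W-\sign W'). \]
\end{Prop}

\begin{proof}
Let $\mathrm{Gr}$ be the Grassmannian of oriented 3-planes in $\R^{10}$, and let $E_0$ be its tautological bundle. Every oriented rank 3 bundle over a 4-manifold is pulled back from $E_0$, and $H^4(\mathrm{Gr})=\R\,p_1(E_0)$. Choose a closed odd 2-form $\theta$ of mass 2 on $S(E_0)$. The integral of $\Omega(\theta,\ldots,\theta)$ along the fibers of $\bC_V^\loc(E_0)$ is a 4-form on $\mathrm{Gr}$. It is closed by Stokes' theorem and Lemma~\ref{lem:faces}. Define $\mu_k\in\calA_{2k,3k}\otimes\R$ by writing its class as $\frac13\mu_k\,p_1(E_0)$.

Let $E_X$ be an oriented rank 3 bundle over a closed connected oriented 4-manifold $X$, and let $\omega_\ell$ be closed odd 2-forms of mass 2 on $S(E_X)$. By Lemma~\ref{lem:odd} these are unique up to differentials of odd forms. By Lemma~\ref{lem:faces}, the integral of $\Omega(\omega_1,\ldots,\omega_{3k})$ is therefore independent of them. Taking them to be pullbacks of $\theta$, we find
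\begin{equation}\label{eq:p1}
\int_{\bC_V^\loc(E_X)}\Omega(\omega_1,\ldots,\omega_{3k})=\tfrac13\,\mu_k\,\langle p_1(E_X),[X]\rangle.
\end{equation}
On the other hand, given generic sections $\gamma_\ell$ of $E_X$, Lemma~\ref{lem:odd} provides odd classes of mass 2 supported in $L(\gamma_\ell,\emptyset)$. The proof of Proposition~\ref{prop:count}, with no condition at infinity, shows that the left side of (\ref{eq:p1}) is the anomaly count of these sections. A bundle over $S^4$ with $p_1\neq0$ now shows that $\mu_k$ is rational.

Apply this to $X=W\cup_M-W'$ and $E_X=E\cup E'$, with the sections $\gamma_\ell\cup\gamma'_\ell$. They need only be continuous along $M$, since no intersection point lies over $M$. Over $M_0$ this holds by genericity, and over $\infty$ it holds because $\vec a\in\calU$. The count is $Z^\an_{2k,3k}(\vec\gamma)-Z^\an_{2k,3k}(\vec\gamma')$.

By (\ref{eq:stable}), $\ve\oplus E_X$ is obtained by gluing $TW$ and $TW'$ along $\ve\oplus TM$ by the identity. The bundle $TX$ is obtained by gluing with $(-1)\oplus\mathrm{id}$. The line bundle glued by $-1$ along the separating hypersurface $M$ is trivial. Adding it to $TX$ makes the gluing map homotopic to the identity, so $E_X$ and $TX$ are stably isomorphic. By the signature theorem and the additivity of the signature, $\langle p_1(E_X),[X]\rangle=3(\sign W-\sign W')$.
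\end{proof}

\section{\bf Proof of main theorem}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First fix the chart at $\infty$. By Proposition~\ref{prop:count},
\[ \widehat Z_{2k,3k}=I(W,E)+\mu_k\sign W. \]
The right side involves none of the Morse functions, metrics, combinatorial propagators or sections. To compare two fillings, use Proposition~\ref{prop:generic} to choose one tuple $\vec f$ with generic extensions to both. Proposition~\ref{prop:cob} then shows that the two values agree.

Increasing $R$ changes neither the counts nor the genericity of given data, so the value depends only on $M$ and the germ of the chart. By the disc theorem \cite{Pa}, an orientation preserving diffeomorphism $M\to M'$ is isotopic to one that matches given oriented charts near the base points. Transporting the data by this diffeomorphism completes the proof.
\end{proof}

\appendix
\section{\bf Genericity}

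We give Morse pairs the topology of $C^r$ convergence on compact sets.

\begin{Prop}\label{prop:generic}
The tuples $\vec f$ that satisfy $\vec a\in\calU$ and the conditions of Definition~\ref{def:generic} on $\bC_{2k}$ contain a dense $G_\delta$ set. This remains true among pairs that are Euclidean near the critical points. For such a tuple and any filling, the data $(\vec f,\vec\gamma)$ are generic for a residual set of extensions $\vec\gamma$.
\end{Prop}

\begin{proof}
The set $\bP_\ell\cap\bC_2$ is a finite union of submanifolds of $C_2$ or of $S(TM_0)$, which we call pieces. In $C_2$ they are the sheets, of codimension 2, and the $\calN_{pq}\subset N^3$, of larger codimension. In $S(TM_0)$ they are the section defined by $\xi_\ell$ and the sphere bundles over the critical points and flow lines in $\Lambda_\ell$, all of codimension at least 2. Every stratum of $\bC_{2k}$ other than the interior has dimension less than $6k$. So it suffices that $(\pi_1,\ldots,\pi_{3k})$, restricted to each stratum, be transversal to each product of pieces. Exhaust the strata and the pieces by compact sets. The pieces vary continuously with the pair, in the $C^1$ sense on compact sets, so this is locally a countable family of open conditions.

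For density we move the pairs by diffeomorphisms. Let $(f,h)$ be a Morse pair. Let $\phi$ be a diffeomorphism of $M_0$ which is a similarity of ratio $\lambda$ on $U$, and suppose that $(f,h)$ is standard on $\phi(U)$. Then $(\lambda^{-2}\phi^*f+\mathrm{const},\lambda^{-2}\phi^*h)$ is a Morse pair, and its pieces are the old ones pulled back by $\phi$. It is Euclidean near the critical points if $(f,h)$ is. Using a small dilation, we may assume that all pairs are standard on a neighborhood of the closure of $U$. Then every such $\phi$ close to the identity is allowed. Rotations make $\vec a$ lie in the open dense set $\calU$.

Similarities act transitively on pairs of distinct points of $\R^3$ and on tangent rays, and $\phi$ is unrestricted in $\Int B$. Hence the vector fields generating these diffeomorphisms span every tangent space of $C_2$ and of $S(TM_0)$. Finitely many of them suffice over a compact set. We apply their flows independently for each $\ell$. The parametric transversality theorem shows that each of our conditions holds on an open dense set of tuples $(\phi_\ell)$, and Baire's theorem gives the density.

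It remains to consider $\bC_V^\loc(E|_{W_0})$. Its strata over $M_0$ are strata of $\bC_{2k}$. At a point $z$ over $w\in\Int W$, the condition $\pi_\ell(z)\in\bP_\ell$ says that $\gamma_\ell(w)$ lies on the open ray $\pi_\ell(z)$ or is zero. These conditions have codimensions 2 and 3. The values $\gamma_\ell(w)$ can be varied freely and independently, so the transversality theorem and the same dimension count apply. The argument also applies to sections over a closed 4-manifold. One may require in addition that each $\gamma_\ell$ be transversal to the zero section, which gives the normal form asked for in \cite{Wa1}.
\end{proof}

\end{document}
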